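\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ricz}{\mathring{\Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title[Ricci pinching beyond the cylinder]{Ricci pinching beyond the cylinder\\ and virtually free fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21; Secondary 53C23, 20F65}
\keywords{Ricci curvature, integral pinching, Yamabe constant, virtually free group, Urysohn width}

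\begin{document}

\begin{abstract}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge5$ whose fundamental group is not virtually free. We prove that
\[
\Bigl\|\Bigl(|\Ricz|-\frac{1+\eps_n}{\sqrt{n(n-1)}}R\Bigr)_+\Bigr\|_{L^{n/2}}\ge\eps_nY(M,[g]),
\]
where $\eps_n>0$ depends only on $n$. Thus Ricci pinching still restricts the fundamental group past the value attained by $\Sph^{n-1}\times\R$, where the Ricci curvature may be negative and the first Betti number is unbounded. We also prove a pinched form of Wolfson's conjecture on two-positive Ricci curvature, whose original form is false, and the upper end of a conjecture of Labbi. No bound on the Weyl tensor, the volume or the oscillation of $R$ is assumed.
\end{abstract}

\maketitle

\section{Introduction}

The round cylinder $\Sph^{n-1}\times\R$ is the borderline case of many pinching theorems for the Ricci tensor. If a closed $n$-manifold satisfies
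\begin{equation}\label{eq:cyl}
|\Ricz|<\frac{R}{\sqrt{n(n-1)}},
\end{equation}
then its Ricci curvature is positive and its fundamental group is finite. On the cylinder the two sides agree. The same constant appears in a theorem of Gursky \cite{Gu}:

\smallskip
{\it On a closed four-manifold with $b_1>0$, each metric with positive Yamabe constant $Y(M,[g])$ has $\int|\Ricz|^2\ge\frac1{12}\int R^2$.}

\smallskip
Chang, Gursky and Yang \cite{CGY} showed that, when $Y(M,[g])>0$, the opposite strict inequality yields a conformal metric of positive Ricci curvature. Bour--Carron \cite{BC} and Carron--Rose \cite{CR} obtained vanishing and finiteness theorems in higher dimensions from integral and spectral conditions. Recently Wang and Wei \cite{WW} proved
\begin{equation}\label{eq:WW}
\vol(g)\int_M|\Ricz|^2dv\ge\frac1{n(n-1)}\Bigl(\int_MR\,dv\Bigr)^2
\end{equation}
for metrics with $\int R>0$ on non-spherical three-manifolds, and on four-manifolds having a finite cover with $b_1>0$. They also showed that \eqref{eq:WW} fails for $n\ge5$.

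These results describe the spherical side of the cylinder. Once the constant in \eqref{eq:cyl} is increased, however slightly, the condition is preserved by connected sums, and free groups of all ranks occur (Example~\ref{ex:sums}). Recall that a group is \emph{virtually free} if it has a free subgroup of finite index; finite groups are included.

\smallskip
\noindent{\bf Question 1.} {\it Does Ricci pinching slightly weaker than \eqref{eq:cyl} force $\pi_1(M)$ to be virtually free?}

\smallskip
Several problems of this kind have been posed. Write $\rho_1\le\dots\le\rho_n$ for the eigenvalues of $\Ric$, and let
\[
\sigma_2=\frac{R^2}{8n(n-1)}-\frac{|\Ricz|^2}{2(n-2)^2}
\]
be the second symmetric function of the Schouten tensor. Wolfson \cite[Conj.~1]{Wo} conjectured that $\rho_1+\rho_2>0$ makes $\pi_1(M)$ virtually free. Labbi \cite[remark after Thm.~3.9]{La} conjectured the same when $Rg-k\Ric>0$ for some $k\in[n-2,n-1)$. Botvinnik and Labbi \cite{BL} asked whether $R>0$ and $\sigma_2>0$ restrict $\pi_1(M)$ in dimension five. Chen and Zhang \cite{CZ} have disproved Wolfson's conjecture, with metrics on $\Sph^{n-2}\times\mathbb T^2$ close to the product. This leaves the following question.

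\smallskip
\noindent{\bf Question 2.} {\it Does Wolfson's conjecture hold for suitably pinched metrics?}

\smallskip
We answer both questions affirmatively for $n\ge5$. The first answer takes the form of a scale-invariant integral inequality.

\begin{theorem}\label{thm:A}
For each $n\ge5$ there is $\eps_n>0$ with the following property. If $M^n$ is closed and connected and $\pi_1(M)$ is not virtually free, then every metric $g$ on $M$ satisfies
\begin{equation}\label{eq:main}
\biggl(\int_M\Bigl(|\Ricz|-\frac{1+\eps_n}{\sqrt{n(n-1)}}R\Bigr)_+^{n/2}dv\biggr)^{2/n}\ge\eps_nY(M,[g]).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $(M^n,g)$ be closed and connected, with $n\ge5$ and $R>0$. Then $\pi_1(M)$ is virtually free in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\Ricz|\le(1+\eps_n)R/\sqrt{n(n-1)}$;
\item $Rg-k\Ric>0$ for some $k\ge n-1-\eps_n/2$.
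\end{enumerate}
\end{corollary}

Part (ii) is Labbi's conjecture for $k$ near $n-1$. The next theorem does not require the Ricci tensor to be close to the cone \eqref{eq:cyl}.

\begin{theorem}\label{thm:B}
For $n\ge5$ and $a>0$ there are $\eps,C>0$, depending only on $n$ and $a$, such that the following holds. Let $(M^n,g)$ be complete and simply connected, with $R\ge1$ and
\begin{equation}\label{eq:B}
\sigma_2\ge aR^2,\qquad \rho_2\ge aR,\qquad \rho_1\ge-\eps R.
\end{equation}
Then $M$ has Urysohn $1$-width at most $C$ and is quasi-isometric to a tree. Consequently, a closed manifold satisfying $R>0$ and \eqref{eq:B} has virtually free fundamental group.
\end{theorem}

For $n=5$ the first inequality in \eqref{eq:B} implies $\rho_2\ge R/100$. So Theorem~\ref{thm:B} settles the question of Botvinnik and Labbi for metrics whose negative Ricci curvature is small relative to $R$, in terms of $\min\sigma_2/R^2$.

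The conclusion ``virtually free'' cannot be strengthened to ``virtually cyclic''. For $n\ge6$, neither the bound on $\rho_2$ nor the smallness of $\eps$ can be dropped from Theorem~\ref{thm:B}; see the appendix. Our constants are not sharp, and we do not know whether the hypothesis on $\sigma_2$ is necessary. The cylinder has $\sigma_2>0$ exactly when $n\ge5$, and the four-dimensional case of Theorem~\ref{thm:A} remains open.

\smallskip
\noindent{\it Comparison with Cucinotta--Mondino.} The closest earlier result we know is \cite{CM}. There the Ricci curvature is almost nonnegative at a fixed scale, averages of $\rho_1+\rho_2$ are bounded below, and the manifold is shown to lie near a curve; in particular $b_1\le1$. In our setting $\max R/\min R$ is arbitrary, so the negative Ricci curvature need not be small at any fixed scale. Volume doubling and the splitting theorem fail, and the universal cover can grow exponentially.

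Our proof restores comparison geometry on a part of the universal cover. We pass to the metric $e^{2w}g$ with the measure $e^{2w}dv$, and define a \emph{core} by cutting off each branch of a distance function shortly after it has passed through a thin neck. There are three steps.

First, if $R$ satisfies a Hardy inequality on the core, then $w$ can be chosen so that the weighted Ricci curvature is essentially positive there. This bounds the length of geodesics in the core.

Second, we prove the converse. The core has no thin necks, so most of its points lie on two transversal families of minimizing geodesics. As $\rho_2\ge aR$, large values of $R$ must be sparse. The hypothesis on $\sigma_2$ gives a $W^{2,2}$ estimate for $-\Delta+\kappa R$, which turns sparseness into a Hardy inequality with a better constant.

Third, the core depends on $w$ and $w$ depends on the core. Brouwer's theorem closes this circle. It follows that every long geodesic leaving a connected set passes through a separating set of bounded diameter.

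Some of the ingredients are known. The change of metric and measure is the time change of Sturm \cite{St}, used for Kato bounds by Carron, Mondello and Tewodrose \cite{CMT}. The length bound follows an idea of Shen and Ye \cite{SY}. Pairing the Bianchi identity with Bochner's formula goes back to De Lellis and Topping \cite{DT}; see \cite{GW} for its link with $\sigma_2$, and \cite{Yin} for related bounds on $|\Ric|^2$ in Hamilton's pinching problem. Proposition~\ref{prop:reg} resembles Shen's estimates \cite{Sh} for reverse H\"older potentials, and the square function in Section~\ref{sec:hardy} is modelled on \cite{Do}.

\medskip
\noindent{\it Organization of the rest of the paper.} Section~\ref{sec:prelim} reduces all the results to a single statement, Theorem~\ref{thm:C}. Section~\ref{sec:elliptic} contains the estimates for $-\Delta+\kappa R$. The core is introduced in Section~\ref{sec:core}, and its Hardy inequality is established in Section~\ref{sec:hardy}. Section~\ref{sec:proof} completes the proof. Examples are collected in the appendix.

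\section{Preliminary}\label{sec:prelim}

Manifolds are connected, and $n\ge5$. Unless indicated otherwise, derivatives and integrals refer to $g$, and $\|\cdot\|$ is the $L^2$ norm. The trace-free part of a symmetric tensor $Q$ is $Q^\circ$. The letters $c,C$ denote positive constants depending only on $n$ and $a$.

Let $0<a<1$. We call a complete manifold $(M^n,g)$ \emph{$(a,\eps)$-pinched} if there are a continuous symmetric tensor $Q$, with eigenvalues $q_1\le\dots\le q_n$ and smooth trace $P\ge1$, and a smooth function $X\ge0$, such that
\begin{gather}
q_1\ge-\eps P,\qquad q_2\ge aP,\qquad |Q^\circ|\le(1-a)\frac{n-2}{2\sqrt{n(n-1)}}P,\label{eq:Q}\\
|\Ric-Q|\le X,\qquad \|X\varphi\|\le\eps\|(-\Delta+P)\varphi\|\quad\text{for all }\varphi\in C_c^\infty(M).\label{eq:X}
\end{gather}
The operator $-\Delta+P$ is essentially self-adjoint. By operator monotonicity of the square root, \eqref{eq:X} implies
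\begin{equation}\label{eq:Xform}
\int X\varphi^2\le\eps\int(|\nabla\varphi|^2+P\varphi^2).
\end{equation}

\begin{theorem}\label{thm:C}
There are $\eps,C>0$, depending only on $n$ and $a$, with the following property. Let $M^n$ be simply connected and $(a,\eps)$-pinched. Then for every $p\in M$, every $t>0$ and every component $O$ of $\{d(p,\cdot)>t\}$ we have $\diam\partial O\le C$.
\end{theorem}

The conclusion has two standard consequences. The components of the sets $\{j-1<d(p,\cdot)<j+1\}$, $j\in\mathbb Z$, have bounded diameter and form a cover of multiplicity at most two. Hence the Urysohn $1$-width is bounded.

Next, let $z$ be the midpoint of a minimizing geodesic from $x$ to $y$, and let $O$ be the component of $\{d(x,\cdot)>d(x,z)\}$ containing $y$. Then $z\in\partial O$, so every path from $x$ to $y$ passes within $C$ of $z$. By Manning's criterion \cite[Thm.~4.6]{Ma}, a geodesic space with this property is quasi-isometric to a tree. A finitely generated group quasi-isometric to a tree is virtually free; see \cite{An}. So if $M$ covers a closed manifold, the fundamental group of the latter is virtually free.

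Theorem~\ref{thm:B} follows by taking $Q=\Ric$ and $X=0$, after decreasing $a$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that \eqref{eq:main} fails for some $\eps_n\le\frac1{20}$. Then $Y=Y(M,[g])>0$. Put $k=(1+\eps_n)/\sqrt{n(n-1)}$ and $Z=(|\Ricz|-kR)_+$. Choose a smooth $P$ with $R_+<P<R_++\delta$, and set
\[
Q=\frac Png+\min\Bigl\{1,\frac{kP}{|\Ricz|}\Bigr\}\Ricz .
\]
Since $|Q^\circ|\le kP$,
\[
q_1\ge\frac Pn-\sqrt{\frac{n-1}n}\,kP=-\frac{\eps_n}nP,\qquad
q_1+q_2\ge\frac{2P}n-\sqrt{\frac{2(n-2)}n}\,kP\ge\frac P{2n}.
\]
As $n\ge5$, \eqref{eq:Q} holds with $a=\frac1{4n}$ and $\eps=\eps_n$. We have $kR_-\le Z$, so $|\Ric-Q|\le CZ+\delta$. For small $\delta$ we can therefore choose a smooth $X\ge|\Ric-Q|$ with $\|X\|_{n/2}\le C\eps_nY$. Rescale so that $P\ge1$.

Because $P\ge R$, we have $Y\|\varphi\|_{2n/(n-2)}^2\le C\int(|\nabla\varphi|^2+P\varphi^2)$. Let $F\ge0$ be continuous and $\Psi=(-\Delta+P)^{-1}F$. Testing the equation with $\Psi^{n/(n-4)}$ gives $Y\|\Psi\|_{2n/(n-4)}\le C\|F\|$. By H\"older's inequality, $\|X\Psi\|\le C\eps_n\|F\|$.

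Now let $\varphi$ be a test function on the universal cover. Let $\Phi$ and $F$ be the functions on $M$ given by the $\ell^2$ norms of $\varphi$ and $(-\Delta+P)\varphi$ on the fibers. The Green kernel of the cover is positive, and its sum over the deck group is the Green kernel of $M$. Minkowski's inequality thus gives $\Phi\le(-\Delta+P)^{-1}F$. So the universal cover is $(\frac1{4n},C\eps_n)$-pinched. For small $\eps_n$, Theorem~\ref{thm:C} shows that $\pi_1(M)$ is virtually free, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In case (i) the left side of \eqref{eq:main} vanishes, while $Y(M,[g])>0$. In case (ii) the numbers $R/k-\rho_i$ are positive and their sum is $(n/k-1)R$. Hence $|\Ricz|\le\sqrt{(n-1)/n}\,(n/k-1)R$, which implies (i).
\end{proof}

From now on $M$ is simply connected and $(a,\eps)$-pinched. We use two parameters $\kappa,\gamma\in(0,1)$, to be fixed in Section~\ref{sec:hardy}, and we assume
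\begin{equation}\label{eq:small}
\gamma\le c,\qquad \eps\le c\gamma\kappa
\end{equation}
with $c$ sufficiently small. The constants $c,C$ never depend on $\kappa,\gamma,\eps$.

\section{An elliptic estimate and a Hardy criterion}\label{sec:elliptic}

Set
\[
H=-\Delta+\kappa P,\qquad \E(\varphi)=\int(|\nabla\varphi|^2+\kappa P|\varphi|^2).
\]
The space $C_c^\infty(M)$ is a core for $H$, and $H\ge\kappa$.

\begin{proposition}\label{prop:reg}
For every $u$ in the domain of $H$,
\[
\mathcal N^2:=\|\nabla^2u\|^2+\kappa^2\|Pu\|^2+\kappa\int P|\nabla u|^2\le C\|Hu\|^2 .
\]
\end{proposition}

\begin{proof}
We may take $u\in C_c^\infty$. By \eqref{eq:X}, and by \eqref{eq:Xform} applied to $|\nabla u|$,
\begin{equation}\label{eq:err}
\kappa\|Xu\|\le C\eps\mathcal N,\qquad \int(\eps P+X)|\nabla u|^2\le\frac{2\eps}\kappa\mathcal N^2.
\end{equation}
Since $\Ric\ge-(\eps P+X)g$, Bochner's formula gives
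\begin{equation}\label{eq:boch}
\max\Bigl\{\|\nabla^2u\|^2,\ \frac n{n-1}\|(\nabla^2u)^\circ\|^2\Bigr\}\le\|\Delta u\|^2+C\frac\eps\kappa\mathcal N^2 .
\end{equation}
The tensor $G=\frac R2g-\Ric$ is divergence free, so
\[
\int\bigl(G(\nabla u,\nabla u)+u\langle G,\nabla^2u\rangle\bigr)=0.
\]
Up to an error of norm at most $CX$, it equals $G_0=\frac{n-2}{2n}Pg-Q^\circ$. The eigenvalues of $Q^\circ$ are at most $\sqrt{(n-1)/n}\,|Q^\circ|$, so \eqref{eq:Q} gives $G_0\ge a\frac{n-2}{2n}Pg$. Multiply the identity by $\frac{4n\kappa}{n-2}$ and use \eqref{eq:Q}, \eqref{eq:err} and \eqref{eq:boch}:
\begin{align*}
2a\kappa\int P|\nabla u|^2+2\kappa\int Pu\Delta u
&\le2(1-a)\kappa\|Pu\|\sqrt{\frac n{n-1}}\,\|(\nabla^2u)^\circ\|+C\eps\mathcal N^2\\
&\le(1-a)\bigl(\kappa^2\|Pu\|^2+\|\Delta u\|^2\bigr)+C\frac\eps\kappa\mathcal N^2 .
\end{align*}
Therefore
\[
\|Hu\|^2=\|\Delta u\|^2+\kappa^2\|Pu\|^2-2\kappa\int Pu\Delta u\ge\Bigl(a-C\frac\eps\kappa\Bigr)\mathcal N^2,
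\]
and \eqref{eq:small} finishes the proof.
\end{proof}

For a bounded Borel function $\beta$ define the seminorm
\[
\|\beta\|_*=\sup_{\varphi\ne0}\frac1{\E(\varphi)}\int|\beta|\,\kappa P\varphi^2 .
\]
The next lemma bounds it one scale at a time.

\begin{lemma}\label{lem:LP}
Let $A$ be a Borel set and $0<\delta<1$. Suppose that for all $r>0$ and all $\varphi$ in the form domain of $H$,
\[
\int_{A\cap\{r^{-2}\le\kappa P<4r^{-2}\}}\varphi^2\le\delta\bigl(\|\varphi\|^2+r^2\E(\varphi)\bigr).
\]
Then $\|1_A\|_*\le C\delta^{1/2}$.
\end{lemma}

\begin{proof}
Let $A_k=A\cap\{4^k\le\kappa P<4^{k+1}\}$, and let $\varphi_j$ be the spectral projection of $\varphi$ to $[4^j,4^{j+1})$. The trivial bound, Proposition~\ref{prop:reg} and the hypothesis give
\[
\|1_{A_k}\varphi_j\|\le C\min\bigl\{1,\ 4^{j-k},\ \delta^{1/2}(1+2^{j-k})\bigr\}\|\varphi_j\|.
\]
Thus $2^k\|1_{A_k}\varphi_j\|\le Cs_{j-k}\,2^j\|\varphi_j\|$, where $s_i=\min\{2^{-|i|},\delta^{1/2}2^{|i|}\}$. Since $\sum_i s_i\le C\delta^{1/4}$, Young's inequality yields
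\[
\int_A\kappa P\varphi^2\le4\sum_k4^k\|1_{A_k}\varphi\|^2\le C\delta^{1/2}\sum_j4^j\|\varphi_j\|^2\le C\delta^{1/2}\E(\varphi).\qedhere
\]
\end{proof}

\section{A weighted conformal metric and its core}\label{sec:core}

Fix a compact connected smooth domain $S\subsetneq M$, and write $S(t)$ for its closed $t$-neighborhood with respect to $g$. Put
\[
\Lambda=C_0(\gamma\kappa)^{-1/2},\qquad \Omega_0=S(\Lambda+2),
\]
where $C_0=C_0(n)$ is determined in Lemma~\ref{lem:good}. Choose a relatively compact open set $\Omega$ so large that there is $\zeta_0\in C_c^\infty(\Omega;[0,1])$ with $\zeta_0=1$ on $\Omega_0$ and $|\nabla\zeta_0|^2\le\kappa$. Fix $\zeta\in C_c^\infty(M)$ equal to $1$ on $\Omega$, and fix a nonzero $f_0\in C_c^\infty(M)$ with $f_0\ge0$. Constants denoted by $C'$ may depend on all these data.

\subsection{The time change}
Call $\beta\in C_c^\infty(\Omega;[0,1])$ \emph{admissible} if $\|\beta\|_*\le\frac18$. For such $\beta$ let
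\[
V=\kappa P(2\beta-1)+X/\gamma .
\]
By \eqref{eq:Xform} and \eqref{eq:small}, the quadratic form of $-\Delta-V$ lies between $\E/2$ and $\E$. So $-\Delta U-VU=f_0$ has a unique solution in the form domain. It is smooth and positive, and $U\ge H^{-1}f_0$. Define
\[
w=\gamma\zeta\log U,\qquad \hat g=e^{2w}g,\qquad dm=e^{2w}dv.
\]
The metric $\hat g$ is complete. By interior elliptic estimates $\|w\|_{C^1}\le C'$ for all admissible $\beta$, and $\beta\mapsto w$ is continuous for the uniform norms.

We have
\begin{equation}\label{eq:ricc}
-\Delta\log U\ge V+|\nabla\log U|^2 .
\end{equation}
Multiplying by $\varphi^2$, integrating, and using $V\ge-\kappa P$, we get $\int|\nabla\log U|^2\varphi^2\le4\E(\varphi)$. Hence
\begin{equation}\label{eq:dw}
\int_\Omega|\nabla w|^2\varphi^2\le\E(\varphi).
\end{equation}

Let $N=2n-2$ and $\psi=(n-2)w$, so that $dm=e^{-\psi}dv_{\hat g}$. By the conformal change formulas, the Bakry--\'Emery tensor of $(\hat g,m)$ is
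\[
\Ric_N:=\Ric_{\hat g}+\hat\nabla^2\psi-\frac{d\psi\otimes d\psi}{N-n}=\Ric-(\Delta w)g-2(n-2)\,dw\otimes dw .
\]
On $\Omega$, \eqref{eq:ricc} gives $-\Delta w\ge\gamma V+|\nabla w|^2/\gamma$. With \eqref{eq:small} we obtain, on $\Omega$,
\begin{equation}\label{eq:RicN}
\Ric_N\ge K-2\gamma\kappa P(1-\beta)g,\qquad
K:=Q+\eps Pg+\Bigl(\frac{\gamma\kappa P}2+\frac{|\nabla w|^2}{2\gamma}\Bigr)g .
\end{equation}
Note that $Q+\eps Pg\ge0$.

\subsection{Branches and the core}
In the rest of this section and in the next, geodesics, lengths, diameters, the distance $\hat d$ and the balls $\hat B$ refer to $\hat g$, unless $g$ is specified. Let $b=\hat d(S,\cdot)$. A \emph{ray} is a geodesic segment issuing from $S$ that realizes the distance to $S$. Fix $T_0$ such that $b<T_0$ on $\overline\Omega$ for all admissible $\beta$.

A \emph{branch of level} $t>0$ is a component $W$ of $\{b>t\}$. Every $x\in W$ has distance $b(x)-t$ from $\partial W$. The closed sets $\overline W$ and $M\setminus W$ are connected and cover $M$. Since simply connected manifolds are unicoherent, their intersection $\partial W$ is connected. Put
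\[
\omega(W)=\diam\partial W,\qquad
\tau_W=\begin{cases}\dfrac{t^2}{t-4\omega(W)}&\text{if }t>4\omega(W),\\[2mm] \infty&\text{otherwise.}\end{cases}
\]
Then $\tau_W\ge t+4\omega(W)$. We shall cut $W$ off at height $\tau_W$. For $T\in[0,T_0]$ and $s\ge0$ define
\[
\tau(x)=\min\Bigl\{T,\ \inf_{W\ni x}\tau_W\Bigr\},\qquad D_s=\{x: b(x)>0,\ b(x)+s\le\tau(x)\}.
\]
The set $D=D_0$ is the \emph{core} of the pair $(\beta,T)$. The function $\tau$ is upper semicontinuous.

\begin{lemma}\label{lem:core}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $y$ lies on a ray ending at $x$, or if $x\in W$ and $y\in\partial W$, then $\tau(y)\ge\tau(x)$.
\item If $x\in D_\ell$, $y\in D_s$ and $\hat d(x,y)\le\min\{s,3\ell\}$, then every minimizing geodesic from $x$ to $y$ lies in $D\cup S$.
\item If $y\in D_s$, $b(y)\ge2s$ and $0<\ell\le s/400$, then there is $z\in D_s$ with $\hat d(y,z)=20\ell$ and $|b(z)-b(y)|\le\ell$.
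\item There is $\omega_0>0$, independent of $(\beta,T)$, such that $\omega(W)\ge\omega_0$ whenever $W$ contains a point $x$ with $\tau_W<b(x)\le T_0$. Moreover, $D_s$ lies in the interior of $D$ for $s>0$.
\item The function $(b-\tau)_+$ is uniformly continuous in $(x,w,T)$, for $x\in\overline\Omega$ and with the uniform norm on $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every branch containing $y$ contains $x$.

(b) Let $p$ lie on the geodesic. Then $b(p)\le b(y)+s\le T$. Let $W\ni p$ be a branch of level $t$ and write $\omega=\omega(W)$. We show that $b(p)\le\tau_W$.

If $y\in W$, then $b(p)\le b(y)+s\le\tau_W$. If $x,y\notin W$, the geodesic meets $\partial W$ on both sides of $p$, so $2(b(p)-t)\le\omega$. Finally, let $x\in W$ and $y\notin W$. The geodesic meets $\partial W$ at a point $q$ after $p$, and
\[
b(p)-t\le\hat d(p,q)\le\hat d(x,q)\le\min\{b(x)-t+\omega,\ 3\ell\}.
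\]
If $\omega\le\ell$, then $b(p)\le b(x)+\ell\le\tau_W$. If $\omega>\ell$, then $b(p)\le t+3\omega\le\tau_W$.

(c) Let $W\ni y$ have level $t=b(y)-\ell\ge s$. The inequality $\tau_W\ge t+s$ forces $4\omega(W)\ge ts/(t+s)\ge s/2$, so $\omega(W)\ge50\ell$. The connected set $\partial W$ thus contains a point at distance $\ell$ from $y$ and one at distance at least $25\ell$. Choose $z\in\partial W$ at distance $20\ell$. By (a), $z\in D_s$.

(d) Let $W$ have level $t$, write $\omega=\omega(W)$, and take $q\in\partial W$. The point $q$ lies in a compact set independent of $\beta$, and $\|w\|_{C^1}\le C'$. So if $\omega$ is small enough, the closed $g$-ball about $q$ of radius $2e^{-w(q)}\omega$ contains $\partial W$, lies in $\hat B(q,3\omega)$, and has connected complement. Since $t>4\omega$ and $b(x)-t>4\omega$, this complement contains both $S$ and $x$. That is impossible, because $\partial W$ separates them.

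Now let $y\in D_s$ and $\hat d(x,y)<\min\{s,b(y),\omega_0\}$. If $x\notin D$, there is a branch $W\ni x$ with $\tau_W<b(x)$. It does not contain $y$, so $\hat d(x,y)\ge b(x)-t>4\omega_0$, a contradiction.

(e) Let $(x,w,T)$ and $(x',w',T')$ differ by at most a small $\eta$, and use primes for objects defined by the second triple. Then $|b(x)-b'(x')|\le C'\eta$. By symmetry it suffices to show that $\tau'(x')\le\tau(x)+C'\eta$ when $\tau(x)<b(x)$. This is clear if $\tau(x)=T$.

Otherwise choose $W\ni x$, of level $t$, with $\tau_W<\min\{b(x),\tau(x)+\eta\}$. By (d), $(t,\omega(W))$ lies in a fixed compact subset of $\{t>4\omega\}$, and $b(x)-t>4\omega_0$. Hence $x'\in W$ and $b'(x')>t':=e^\eta t$. As $\{b'>t'\}\subset\{b>t\}$, the branch $W'\ni x'$ of level $t'$ is contained in $W$. On $\partial W'\subset\overline W$ we have $b\le e^{2\eta}t$, so $\partial W'$ lies within $C'\eta$ of $\partial W$. Therefore $\omega'(W')\le\omega(W)+C'\eta$ and $\tau'_{W'}\le\tau_W+C'\eta$.
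\end{proof}

\subsection{Comparison geometry on the core}
We say that $(\beta,T)$ is \emph{adapted} if
\[
\beta=1\quad\text{on}\quad D\cap\Omega_0\cap\{\kappa Pb^2\ge2e^{2w}\}.
\]
In this case \eqref{eq:RicN} and $4\gamma\le1$ give
\begin{equation}\label{eq:CD}
\Ric_N\ge K-b^{-2}\hat g\qquad\text{on }D\cap\Omega_0 .
\end{equation}
Assume for the rest of this section that $(\beta,T)$ is adapted.

Let $Z$ be either $S$ or a point. Off the cut locus of $Z$, which is a null set, write $dm=J\,dt\,d\mu$ in polar coordinates about $Z$. A unit speed geodesic $\alpha:[0,L]\to M$ realizing the distance from $Z$ is called \emph{good} if $\alpha(t)\in D$ and $b(\alpha(t))\ge t$ for $0<t\le L$. By Lemma~\ref{lem:core}(a), rays ending in $D$ are good.

\begin{lemma}\label{lem:good}
We have $D\subset S(\Lambda)$, and along every good geodesic $\alpha$ the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
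\item $t^{-N}J$ is nonincreasing.
\item $\int_0^LK(\dot\alpha,\dot\alpha)\chi^2\,dt\le C\int_0^L\dot\chi^2\,dt$ for all Lipschitz $\chi$ vanishing at $0$ and $L$.
\item The $g$-length of $\alpha$ is at most $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\alpha$ lies in $\Omega_0$. By \eqref{eq:CD} and the weighted Riccati inequality, $h=\partial_t\log J$ satisfies
\[
\dot h+\frac{h^2}{N-1}+K(\dot\alpha,\dot\alpha)\le t^{-2}.
\]
Since $K\ge0$, comparison with $N/(t-t_0)$, $t_0\downarrow0$, gives $h\le N/t$. This is (a). For (b), multiply by $\chi^2$, integrate by parts, and use $\int\chi^2t^{-2}\le4\int\dot\chi^2$.

Write $w(t)=w(\alpha(t))$. Let $\delta(t)=\min\{t,L-t\}$ and $I_t=[t-\delta(t)/2,t+\delta(t)/2]$. Since $P\ge1$, (b) gives
\[
\int_{I_t}\bigl(\gamma^{-1}\dot w^2+\gamma\kappa e^{-2w}\bigr)\le C/\delta(t).
\]
So the oscillation of $w$ on $I_t$ is at most $C\sqrt\gamma\le\frac1{10}$. Chaining these intervals, we find
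\[
e^{-w(t)}\le Ce^{-w(L/2)}(L/\delta(t))^{1/2}.
\]
The case $t=L/2$ of the integral bound gives $\gamma\kappa L^2e^{-2w(L/2)}\le C$. Hence $\int_0^Le^{-w}dt\le C_0(\gamma\kappa)^{-1/2}$, with $C_0$ depending only on $n$. This is (c).

By (c), a ray ending in $D$ cannot reach $\partial\Omega_0$, and it lies in $S(\Lambda)$. So $D\subset S(\Lambda)$, and every good geodesic lies in $\Omega_0$.
\end{proof}

For $y$ off the cut locus, let $F^ty$ be the point at distance $t$ from $y$ on the minimizing geodesic from $y$ to $Z$. Let $E$ be a Borel set of endpoints of good geodesics from $Z$, each of length at least $19\ell$. Lemma~\ref{lem:good}(a) gives
\begin{equation}\label{eq:push}
\int_E u\circ F^t\,dm\le C\int_{F^tE}u\,dm\qquad(u\ge0,\ 0\le t\le18\ell).
\end{equation}
Suppose in addition that $E$ meets every segment of length $\ell$ of a minimizing geodesic from $Z$ in a set of measure at most $\delta\ell$. Then
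\begin{equation}\label{eq:thin}
\int_E\varphi^2dm\le C\delta\int_{\bigcup_{0\le t\le\ell}F^tE}\bigl(\varphi^2+\ell^2|\hat\nabla\varphi|_{\hat g}^2\bigr)dm .
\end{equation}
Indeed, at a point of $E$ with parameter $t$, the one-dimensional Sobolev inequality and Lemma~\ref{lem:good}(a) give
\[
(\varphi^2J)(t)\le C\ell^{-1}\int_{t-\ell}^t(\varphi^2+\ell^2\dot\varphi^2)J .
\]
Now integrate over $E$ and apply Fubini's theorem.

\begin{lemma}\label{lem:overlap}
Let $0<\ell\le s/400$, and let $\{y_i\}$ be an $\ell$-separated subset of $D_s\cap\{b\ge100s\}$. Then no point lies in more than $C$ of the balls $\hat B(y_i,25\ell)$.
\end{lemma}

\begin{proof}
Let $y\in D_s$ with $b(y)\ge100s$, and let $0<\varrho\le s/3$. Moving the points of $D\cap\hat B(y,2\varrho)$ a distance $\varrho$ toward $S$ sends them into $D_\varrho\cap\hat B(y,3\varrho)$. By Lemma~\ref{lem:core}(b), the minimizing geodesics from $y$ to this set are good. Contracting them toward $y$ by the factor $\frac13$, we land in $D\cap\hat B(y,\varrho)$. By Lemma~\ref{lem:good}(a), each of the two steps decreases the measure by at most a factor $C$. Thus
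\[
m(D\cap\hat B(y,2\varrho))\le Cm(D\cap\hat B(y,\varrho)),
\]
and these measures are positive by Lemma~\ref{lem:core}(d).

If $\hat d(y_i,y_1)\le50\ell$, iteration gives $m(D\cap\hat B(y_1,51\ell))\le Cm(D\cap\hat B(y_i,\ell/2))$. The balls $\hat B(y_i,\ell/2)$ are disjoint and lie in $\hat B(y_1,51\ell)$, so there are at most $C$ such indices.
\end{proof}

\section{The Hardy inequality on the core}\label{sec:hardy}

This section contains the main estimate. It is the only place where $q_2\ge aP$ is used.

\begin{proposition}\label{prop:hardy}
One can choose $\kappa$ and $\gamma$, depending only on $n$ and $a$, so that for every adapted pair $(\beta,T)$ the set $A=D\cap\{\kappa Pb^2\ge e^{2w}\}$ satisfies $\|1_A\|_*\le\frac1{32}$.
\end{proposition}

\begin{proof}
Let $0<\theta\le\frac1{400}$ and $j_0=\lceil1/\theta\rceil$. Take
\begin{equation}\label{eq:par}
\kappa=a\theta^{10}4^{-j_0},\qquad \gamma=c\theta .
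\end{equation}
We show, with $C$ independent of $\theta$, that for all $r>0$ and $\varphi\in C_c^\infty(M)$,
\begin{equation}\label{eq:sparse}
\int_{A\cap\{r^{-2}\le\kappa P<4r^{-2}\}}\varphi^2\le C\theta\bigl(\|\varphi\|^2+r^2\E(\varphi)\bigr).
\end{equation}
Lemma~\ref{lem:LP} then gives $\|1_A\|_*\le C\theta^{1/2}$, and we fix $\theta$ small.

\smallskip
\noindent\emph{Step 1. Reductions.} Multiplying by $\zeta_0$, we may assume that $\varphi$ is supported in $\Omega$. Let $\chi$ be a cutoff on $\R$, equal to $1$ on $[0,1]$ and supported in $(-1,2)$. By \eqref{eq:dw}, the functions $\varphi_i=\varphi\chi(w-i)$, $i\in\mathbb Z$, satisfy
\[
\sum_i\|\varphi_i\|^2\le C\|\varphi\|^2,\qquad \sum_i\E(\varphi_i)\le C\E(\varphi).
\]
So it suffices to estimate each $\varphi_i$ on $\{i\le w<i+1\}$. Subtracting $i$ from $w$ rescales $\hat g$, $m$, $b$ and $\tau$. It does not change $A$, and the estimates of Section~\ref{sec:core} that we use are invariant under it. We may thus assume that $|w|\le2$ on the support of $\varphi$, and estimate $\int\varphi^2$ over
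\[
A'=A\cap\{r^{-2}\le\kappa P<4r^{-2}\}\cap\{0\le w<1\}.
\]
On $A'$ we have $b\ge r/2$.

Put $s=\theta^2r$. By Lemma~\ref{lem:core}(a), $A'\setminus D_s$ meets each ray in a set of diameter at most $s$. Apply \eqref{eq:thin} with $\ell=\theta r$ and $\delta=\theta$. Since $|\hat\nabla\varphi|^2_{\hat g}dm=|\nabla\varphi|^2dv$, the integral over $A'\setminus D_s$ is bounded by the right side of \eqref{eq:sparse}. It remains to treat $A''=A'\cap D_s$.

\smallskip
\noindent\emph{Step 2. Two families of geodesics.} Let $\ell=2^{-j}\theta^3r$ with $1\le j\le j_0$. Choose a maximal $\ell$-separated set $\{y_i\}\subset A''$ and a Borel partition of $A''$ into sets $E_i\subset\hat B(y_i,\ell)$. Lemma~\ref{lem:core}(c) provides $z_i\in D_s$ with $\hat d(y_i,z_i)=20\ell$ and $|b(z_i)-b(y_i)|\le\ell$. By Lemma~\ref{lem:core}(b), the minimizing geodesics from $z_i$ to points of $E_i$ are good. Their lengths lie in $[19\ell,21\ell]$.

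For almost every $y\in E_i$ and for $0\le t\le18\ell$, let $F_1^ty$ and $F_2^ty$ be obtained by moving $y$ a distance $t$ toward $S$ and toward $z_i$, respectively. Let $\xi_1(y)$ and $\xi_2(y)$ be the initial velocities. The point $F_2^{18\ell}y$ is within $3\ell$ of $z_i$, so
\begin{equation}\label{eq:slopes}
b(F_1^{18\ell}y)-b(y)=-18\ell,\qquad |b(F_2^{18\ell}y)-b(y)|\le5\ell .
\end{equation}
By \eqref{eq:push} and Lemma~\ref{lem:overlap},
\begin{equation}\label{eq:push2}
\int_{A''}u\circ F_k^t\,dm\le C\int_Du\,dm\qquad(u\ge0,\ k=1,2).
\end{equation}

Call $y\in E_i$ \emph{regular} if both geodesics, from $S$ to $y$ and from $z_i$ to $y$, extend as good geodesics for a length $\theta\ell$ beyond $y$, and if
\[
K(\xi_k,\xi_k)\le(\theta\ell)^{-2}\qquad(k=1,2).
\]
Consider one geodesic from $S$ or from $z_i$, and let $L$ be the supremum of the lengths of its good initial segments. The extension property fails on it only for parameters in $[L-\theta\ell,L]$. On a subinterval of $[\ell,L-\theta\ell]$ of length at most $\ell$, Lemma~\ref{lem:good}(b) gives $\int K(\dot\alpha,\dot\alpha)\le C/(\theta\ell)$. So the bound on $K$ fails there on a set of measure at most $C\theta\ell$.

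Let $A_\ell$ be the set of regular points. Apply \eqref{eq:thin} with $\delta=C\theta$ to $S$ and to each $z_i$, and sum using Lemma~\ref{lem:overlap}. We get
\begin{equation}\label{eq:irr}
\int_{A''\setminus A_\ell}\varphi^2\le C\theta\bigl(\|\varphi\|^2+\ell^2\|\nabla\varphi\|^2\bigr).
\end{equation}

Let $y\in A_\ell$. Lemma~\ref{lem:good}(b) gives $\int_0^{18\ell}|\partial_tw(F_k^ty)|^2dt\le C\gamma/(\theta\ell)$. By \eqref{eq:par},
\begin{equation}\label{eq:wbd}
|w(F_k^ty)|\le2\qquad(0\le t\le18\ell).
\end{equation}
Next, let $v$ be a $g$-unit eigenvector of $Q$ at $y$ for the eigenvalue $q_1$. By \eqref{eq:Q}, $K\ge aP(g-v^\flat\otimes v^\flat)$. So the component of $\xi_k$ orthogonal to $v$ has squared $g$-norm at most
\[
\frac1{aP(\theta\ell)^2}\le\frac{\kappa r^2}{a\theta^2\ell^2}\le\theta^2 .
\]
Both $\xi_1$ and $\xi_2$ have $g$-norm $e^{-w(y)}$. Hence there is a measurable sign $\nu(y)=\pm1$ with
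\begin{equation}\label{eq:par2}
|\xi_2-\nu\xi_1|_g\le C\theta\qquad\text{on }A_\ell .
\end{equation}
The two families are thus almost parallel at points of $A_\ell$, although by \eqref{eq:slopes} the function $b$ has different slopes along them. The last two steps show that this can happen only rarely.

\smallskip
\noindent\emph{Step 3. A square function estimate.} For a function $u$ on $M$ define, on $A_\ell$,
\[
\delta_ku=u\circ F_k^{18\ell}-u,\qquad \mathcal L_\ell u=\delta_2u-\nu\,\delta_1u .
\]
By \eqref{eq:push2} and \eqref{eq:wbd},
\begin{equation}\label{eq:first}
\|\delta_ku\|_{L^2(A_\ell)}\le C\min\{\|u\|,\ \ell\|\nabla u\|\}.
\end{equation}
For $u\in C_c^\infty$, Taylor's formula along the geodesics gives
\[
|\delta_ku-18\ell\,du(\xi_k)|\le C\ell\int_0^{18\ell}|\hat\nabla^2u|_g\circ F_k^t\,dt .
\]
Here $|\hat\nabla^2u|_g\le|\nabla^2u|+C|\nabla w||\nabla u|$. By \eqref{eq:dw} and Proposition~\ref{prop:reg},
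\[
\int_\Omega|\hat\nabla^2u|_g^2\le C\|\nabla^2u\|^2+C\E(|\nabla u|)\le C\|Hu\|^2 .
\]
Combining this with \eqref{eq:push2}, \eqref{eq:wbd} and \eqref{eq:par2}, we find
\begin{equation}\label{eq:second}
\|\mathcal L_\ell u\|_{L^2(A_\ell)}\le C\bigl(\theta\ell\|\nabla u\|+\ell^2\|Hu\|\bigr).
\end{equation}
By density this holds on the domain of $H$.

Let $f$ be a complex function in the form domain, with spectral measure $\mu_f$. Split $f$ at the spectral value $\ell^{-2}$. Use \eqref{eq:second} for the lower part and the $L^2$ bound in \eqref{eq:first} for the upper part. This gives
\[
\ell^{-2}\|\mathcal L_\ell f\|_{L^2(A_\ell)}^2\le C\theta^2\E(f)+C\int\min\Bigl\{\ell^2\lambda,\frac1{\ell^2\lambda}\Bigr\}\lambda\,d\mu_f(\lambda).
\]
The sum of the minima over dyadic $\ell$ is bounded by an absolute constant. Hence, for at least one of our $j_0\ge1/\theta$ values of $\ell$,
\begin{equation}\label{eq:pigeon}
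\ell^{-2}\|\mathcal L_\ell f\|_{L^2(A_\ell)}^2\le C\theta\,\E(f).
\end{equation}

\smallskip
\noindent\emph{Step 4. Conclusion.} Take $f=\varphi\exp(\mathrm ib/(\theta r))$, and choose $\ell$ so that \eqref{eq:pigeon} holds. Since $|\nabla b|\le e^w\le C$ on the support of $\varphi$,
\[
\E(f)\le\E(\varphi)+C(\theta r)^{-2}\|\varphi\|^2 .
\]
As $\ell/(\theta r)\le\theta^2$, \eqref{eq:slopes} gives, on $A_\ell$,
\[
|\mathcal L_\ell f|\ge|\delta_1f|-|\delta_2f|\ge\frac{(17-5)\ell}{\theta r}|\varphi|-|\delta_1\varphi|-|\delta_2\varphi| .
\]
By \eqref{eq:first} and \eqref{eq:pigeon},
\[
\int_{A_\ell}\varphi^2\le C(\theta r)^2\bigl(\theta\,\E(f)+\|\nabla\varphi\|^2\bigr)\le C\theta\bigl(\|\varphi\|^2+r^2\E(\varphi)\bigr).
\]
Together with \eqref{eq:irr} and Step 1, this proves \eqref{eq:sparse}.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:proof}

Fix $\kappa,\gamma$ as in Proposition~\ref{prop:hardy}, and then $\eps$ by \eqref{eq:small}. Now $\eps$ and $\Lambda$ depend only on $n$ and $a$. We first show that the core can be grown all the way to $T=T_0$.

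\begin{proposition}\label{prop:fix}
There is an admissible $\beta$ such that $(\beta,T_0)$ is adapted.
\end{proposition}

\begin{proof}
For admissible $\beta$ and $T\in[0,T_0]$, define on $\overline\Omega$
\[
\Theta=(b-\tau)_++(2-\kappa Pb^2e^{-2w})_+ .
\]
By Lemma~\ref{lem:core}(e), $\Theta$ is continuous in $(x,\beta,T)$ and equicontinuous in $x$. There is $b_0>0$, independent of $(\beta,T)$, such that $b\ge b_0$ at every point of $\overline\Omega$ where $\kappa Pb^2\ge e^{2w}$. Let $0<\eta<\frac13\min\{1,b_0\}$. The constants $C'$ below do not depend on $\eta$.

Choose finitely many nonzero functions $\chi_i\in C_c^\infty(\Omega;[0,1])$, $i\in I$, with $\sum\chi_i\le1$ everywhere and $\sum\chi_i=1$ on $\Omega_0$. Take their supports so small that each $\Theta$ oscillates by at most $\eta$ on each support. Pick $x_i\in\operatorname{supp}\chi_i$. For $(u,T)\in[0,1]^I\times[0,T_0]$ set
\[
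\beta_u=\sum_iu_i\chi_i,\qquad \beta=\frac{\beta_u}{\max\{1,8\|\beta_u\|_*\}} .
\]
Then $\beta$ is admissible. With $\Theta$ defined by $(\beta,T)$, put
\[
u_i'=\min\bigl\{1,\ (2-\Theta(x_i)/\eta)_+\bigr\},\qquad
T'=\min\bigl\{T_0,\ (T+\tfrac1{16}-\|\beta_u\|_*)_+\bigr\}.
\]
The map $(u,T)\mapsto(u',T')$ is continuous, so it has a fixed point by Brouwer's theorem. At this point,
\begin{equation}\label{eq:fixed}
\beta_u=1\ \text{ on }\Omega_0\cap\{\Theta=0\},\qquad \{\beta_u>0\}\subset\{\Theta\le3\eta\}.
\end{equation}
On $\{\Theta\le3\eta\}$ we have $\kappa Pb^2\ge e^{2w}$ and $b_0\le b\le\tau+3\eta$.

If $\|\beta_u\|_*>\frac1{16}$, then $T=0$. So $\tau=0$, the set $\{\Theta\le3\eta\}$ is empty, and $\beta_u=0$, which is absurd. Hence $\|\beta_u\|_*\le\frac1{16}$ and $\beta=\beta_u$. By \eqref{eq:fixed}, $(\beta,T)$ is adapted, and $\beta\le1_A+1_\Sigma$, where $A$ is as in Proposition~\ref{prop:hardy} and
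\[
\Sigma=\{x\in\Omega: b\ge b_0,\ \tau<b\le\tau+3\eta\}.
\]

By Lemma~\ref{lem:core}(a), moving a point of $\Sigma$ a $\hat g$-distance $3\eta$ toward $S$ brings it into $D$. Hence $\Sigma$ meets each ray in a set of diameter at most $3\eta$. Since $D\subset S(\Lambda)$, the rays ending in $\Sigma$ lie in $\Omega$ when $\eta$ is small. There $\Ric_N\ge-C'\hat g$ by \eqref{eq:RicN}. Riccati comparison gives $J(t)\le C'\int_{b_0/2}^{b_0}J$ for $t\ge b_0$ on these rays. It follows that $\vol(\Sigma)\le C'\eta$.

The local Sobolev inequality now yields $\|1_\Sigma\|_*\le C'\eta^{2/n}$. By Proposition~\ref{prop:hardy},
\[
\|\beta_u\|_*\le\tfrac1{32}+C'\eta^{2/n}<\tfrac1{16}
\]
for small $\eta$. The equation $T'=T$ then forces $T=T_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $O$ be a component of $\{d(p,\cdot)>t\}$, where $d$ is the distance of $g$. We claim that
\[
\diam_g\partial O\le3\Lambda+4 .
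\]
This is clear if $t\le\Lambda+2$. Otherwise choose a compact connected smooth domain $S$ with
\[
\overline B(p,t-\Lambda-2)\subset S\subset B(p,t-\Lambda-1),
\]
and take the adapted pair $(\beta,T_0)$ of Proposition~\ref{prop:fix}. Then $\partial O\subset\Omega_0$, and $\overline O$ is disjoint from $S(\Lambda)$.

Fix $x\in\partial O$. By Lemma~\ref{lem:good}, $x\notin D$, while $b(x)<T_0$. So there is a branch $W\ni x$, of some level $t_1$, with
\[
\tau_W<\min\{b(x),\ \tau(x)+\omega_0\}.
\]
By Lemma~\ref{lem:core}(d), $\omega=\omega(W)\ge\omega_0$. Therefore $\tau(x)>\tau_W-\omega\ge t_1+3\omega$, and Lemma~\ref{lem:core}(a) gives $\partial W\subset D_\omega$.

Since $t_1>4\omega$, Lemma~\ref{lem:core}(b) shows that the $\hat g$-minimizing geodesics between points of $\partial W$ are good. By Lemma~\ref{lem:good},
\[
\diam_g\partial W\le\Lambda,\qquad \partial W\subset S(\Lambda).
\]
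The connected set $\overline O$ meets $W$ and misses $\partial W$, so it lies in $W$. Each point of $\partial O$ is joined to $S$ by a path of $g$-length at most $\Lambda+2$, and this path must cross $\partial W$. The claim follows.
\end{proof}

\section{Appendix: Examples}

The examples below show why the theorems take the form they do.

\begin{example}\label{ex:sums}
For $\eps>0$, the condition $|\Ricz|<(1+\eps)R/\sqrt{n(n-1)}$ defines an open convex $O(n)$-invariant cone of curvature operators containing that of $\Sph^{n-1}\times\R$. By Hoelzel's surgery theorem \cite{Ho}, such a condition is preserved by connected sums. So it holds, for every $\eps>0$, on any connected sum of closed positive Einstein manifolds and copies of $\Sph^{n-1}\times\Sph^1$. In particular, free groups of all finite ranks occur in Corollary~\ref{cor}.
\end{example}

\begin{example}
On any closed manifold $M\cong M\#\Sph^n$, let the connecting neck be a round cylinder of length $L$. As $L\to\infty$,
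\[
\frac{\vol(g)\int|\Ricz|^2}{(\int R)^2}\to\frac1{n(n-1)},\qquad \frac{\int|\Ricz|^q}{\int|R|^q}\to(n(n-1))^{-q/2}\quad(q\ge1).
\]
So an upper bound on either quotient by a constant beyond the cylindrical value has no topological content. This is why \eqref{eq:main} integrates the pointwise excess.
\end{example}

\begin{example}
The product $\Sph^{n-2}\times\mathbb T^2$ has $\rho_1=\rho_2=0$ and $|\Ricz|^2=\frac2{n(n-2)}R^2$. Hence $1+\eps_n<\sqrt{2(n-1)/(n-2)}$ in Theorem~\ref{thm:A}.

For $n\ge6$ this product has $\sigma_2>0$, so the bound on $\rho_2$ in \eqref{eq:B} is needed. The nearby metrics of Chen and Zhang \cite[Thm.~1.1]{CZ} have $\rho_1+\rho_2>0$. Each of them satisfies the first two inequalities in \eqref{eq:B} for some $a>0$, so the third cannot be replaced by two-positivity.
\end{example}

\end{document}
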